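\documentclass[11pt,letterpaper]{amsart}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title[Branch points of geodesic nets]{A short proof of the bounds for branch points of geodesic nets on the plane and on closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Frolov, Gorodkov, Korshunov and Nabutovsky on branch points of closed geodesic nets, with a smaller bound. On a closed surface with curvature $|K|\le 1$, diameter $d$ and area $v$, a closed geodesic net of length $l$ has at most $(8\bar l)^{(10\bar l)^2}$ branch points, where $\bar l=\max\{l,\ e^d/\min\{1,v/4\}\}$.

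The same argument shows that a plane geodesic net with $N$ unbalanced vertices, all of degree $1$, has at most $(4N)^{3N}$ branch points.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a Riemannian surface. Geodesic nets on $M$ are the graphs that are stationary for length, and they are the basic examples of stationary integral $1$-varifolds (see [AA], and [NP] for a survey). This paper is concerned with how many times such a graph can branch.

\begin{definition}
A \emph{geodesic net} on $M$ is a finite embedded multigraph whose edges are geodesic arcs with positive integer multiplicities. At a vertex $q$, add up the unit tangent vectors of the edges leaving $q$, taken with their multiplicities. The norm of this sum is the \emph{imbalance} at $q$, and $q$ is \emph{balanced} if its imbalance is zero. The net is \emph{closed} if all its vertices are balanced. A \emph{branch point} is a vertex that edges leave in at least three distinct directions.
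\end{definition}

We treat an edge of multiplicity $w$ as $w$ coincident edges. Thus lengths, degrees and numbers of crossings always include multiplicities. A balanced vertex that is not a branch point is merely a marked point on a geodesic.

Gromov asked how many branch points a plane net can have if it has $N$ unbalanced vertices, each of degree $1$ (see [P], [NP]). Becker-Kahn asked whether the length of a closed net on a given closed manifold controls its number of branch points. Frolov, Gorodkov, Korshunov and Nabutovsky [FGKN] answered the first question, and answered the second one for surfaces. We reprove their results in the following stronger form.

\begin{theorem}\label{thm:plane}
A geodesic net in the Euclidean plane with $N$ unbalanced vertices, all of degree $1$, has at most $(4N)^{3N}$ branch points.
\end{theorem}

\begin{corollary}\label{cor:plane}
A geodesic net in the Euclidean plane with $U$ unbalanced vertices, whose imbalances add up to $I$, has at most $(4(I+2U))^{3(I+2U)}$ branch points.
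\end{corollary}

\begin{theorem}\label{thm:surface}
Let $M$ be a closed Riemannian surface with Gaussian curvature $|K|\le1$, diameter $d$ and area $v$. A closed geodesic net of length $l$ on $M$ has at most $(8\bar l)^{(10\bar l)^2}$ branch points, where
$$\bar l=\max\Big\{l,\ \frac{e^d}{\min\{1,v/4\}}\Big\}.$$
\end{theorem}

\noindent{\bf Remarks.} 1. Under the same hypotheses, the bounds in [FGKN] are $(25N)^{2N^2}$, $(50(I+U))^{8(I+U)^2}$ and $(400\bar l)^{(180\bar l)^4}$, respectively. Each follows from the corresponding bound above.

\noindent 2. The plane case is deduced in [FGKN] from a theorem about partitions of polygons. We neither use nor reprove that theorem.

\section{Main ideas and plan of the paper}

\subsection{Sweeping a net}
Regard the coordinate $x$ as time, the edges as trajectories of particles on a line, and the vertices as collisions. We give each collision a \emph{strength}, which dominates the angles between its edges. The strengths are the jumps of one explicit function $Q(x)$, so their sum is easy to bound. We then cut the time axis into a controlled number of intervals that each carry little strength.

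This is done twice. The first cutting reduces the problem to \emph{bundles}: systems of a fixed number $k$ of particles with bounded slopes. The second cutting takes place inside a bundle. The spread $\sigma$ of a bundle in position and direction may be arbitrarily small, but it does not change at collisions, and the total strength is $O(k\sigma)$. So we can cut time into $O(k^3)$ intervals whose strength is too small for all neighbouring particles to meet. Over each interval the bundle falls into two smaller bundles, and induction on $k$ finishes the count.

Curvature only makes the particles obey an ordinary differential equation with a Lipschitz right-hand side. Hence one local statement, Proposition~\ref{prop:local}, covers both the plane and surfaces.

\subsection{Relation to earlier work}
The proof in [FGKN] glues convex polygons, one for each vertex, into a dual complex. It then finds many disjoint, almost straight paths in this complex and compares two estimates for the area between them. On surfaces this requires comparison geometry and surgery on polyhedral metrics. We borrow the polygon of a single vertex, localization by the coarea formula, and the idea of comparing two estimates that are linear in the same small parameter. The complex itself is not needed. Balancing a plane net by rays comes from [NP].

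Bosch [B] bounds the number of branch points of nets in $\R^n$ that are sufficiently close to a line of multiplicity $k$; for $n=2$ his bound is $(10k)^{k^2}$. Our bundles are a curved version of his flat $k$-covers. The conservation of the angular spread, the equality of left and right degrees at nearly straight vertices, and the use of collision potentials all appear in his paper. According to [FGKN], Chodosh observed that Bosch's argument extends to closed surfaces by compactness, without an explicit bound.

The function $Q$ is an interaction functional in the spirit of Glimm [G], and Lemma~\ref{lem:total} resembles Serre's bound [S] for the total strength of hard ball collisions. Induction by splitting into clusters that do not interact is a familiar way to count such collisions (see, for example, [BD]).

\subsection{Plan of the rest of the paper}
Section 3 states the local result and defines the strength. Section 4 proves the local result. In sections 5 and 6 we apply it to the plane and to closed surfaces. The only outside results used are textbook comparison estimates and the standard bound for the injectivity radius recalled in section 6.

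\section{Nets in a coordinate rectangle}

\subsection{The local version}
Let $R=[0,a]\times[r_1,r_2]$, where $a\le7$, carry a metric $dy^2+J(x,y)^2dx^2$ with
\begin{equation}\label{eq:J}
0<J\le2,\qquad |J_y|\le2,\qquad |J_{yy}|\le2 .
\end{equation}
We identify all tangent planes with $\R^2$ by means of the orthonormal frame $(J^{-1}\partial_x,\partial_y)$. Vertical segments are geodesics, so every other geodesic is a graph over $x$. Write its rightward unit tangent as $u=(\cos\theta,\sin\theta)$, with $|\theta|<\pi/2$. With primes denoting $d/dx$, the geodesic equations are
\begin{equation}\label{eq:geo}
y'=J\tan\theta,\qquad \theta'=J_y .
\end{equation}

In sections 3 and 4, $X$ is a geodesic net in $R$ that meets $\partial R$ only at vertices and is balanced at all interior vertices. We assume \emph{general position}: no edge is vertical, and no two interior vertices lie on the same vertical. An \emph{end} is an endpoint of an edge on $\partial R$, counted once for each such edge. Fix an integer $n\ge3$ such that
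\begin{equation}\label{eq:n}
\#\{\text{ends of }X\}+\int_X|d\theta|\le n,
\end{equation}
where the integral is taken along the edges. Call an interior branch point \emph{shallow} if at least one of its edges has $|\theta|\le\pi/4$ there.

\begin{proposition}\label{prop:local}
The net $X$ has at most $\frac12(4n)^{3n}$ shallow branch points.
\end{proposition}

\subsection{The strength of a vertex}
If the vertical through $x$ contains no vertex, list the tangents $u_1,\dots,u_k$ of the edges that cross it, from bottom to top. Put
$$Q(x)=\sum_{i<j}u_i\wedge u_j=\sum_{i<j}\sin(\theta_j-\theta_i).$$

At an interior vertex $q$, call the edges on the left \emph{incoming} and those on the right \emph{outgoing}. When $x$ passes $q$, the block of incoming vectors in the list is replaced by the block of outgoing vectors. The two blocks have the same sum, because $q$ is balanced. From bottom to top, $\theta$ is non-increasing in the first block and non-decreasing in the second. So the two blocks, each laid head to tail, form the upper and the lower boundary of a convex polygon $\Pi_q$, possibly degenerate.

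\begin{definition}
The \emph{strength} $s(q)$ is the sum of $|u\wedge\tilde u|$ over all unordered pairs of incoming edges and all unordered pairs of outgoing edges at $q$.
\end{definition}

Triangulating $\Pi_q$ from its leftmost vertex shows that $s(q)=2\operatorname{Area}(\Pi_q)$.

\begin{lemma}\label{lem:vertex}
Let $u,\tilde u$ be the tangents of any two edges at $q$, with angles $\theta,\tilde\theta$.
\begin{enumerate}
\item[(a)] Replacing the incoming block by the outgoing block increases $Q$ by $s(q)$.
\item[(b)] We have $|u\wedge\tilde u|\le s(q)$ and $\big||\theta|-|\tilde\theta|\big|\le\frac\pi2s(q)$.
\item[(c)] Suppose that all edges at $q$ have $|\theta|\le\pi/3$. Then $|u-\tilde u|\le2s(q)$. If also $s(q)<1/4$, then $q$ has equally many incoming and outgoing edges.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A pair inside the block contributes $-|u\wedge\tilde u|$ before the replacement and $+|u\wedge\tilde u|$ after it. The remaining terms involve the block only through its sum.

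(b) The polygon $\Pi_q$ lies on one side of the line through its side $u$. Hence an endpoint of its side $\tilde u$ is at distance at least $|u\wedge\tilde u|$ from this line, and $\Pi_q$ contains a triangle of area at least $\frac12|u\wedge\tilde u|$. This is the first inequality. It shows that the lines spanned by $u$ and $\tilde u$ make an angle of at most $\frac\pi2s(q)$. The second inequality follows, since $|\theta|$ and $|\tilde\theta|$ are the angles of these lines with the horizontal.

(c) As $|\theta-\tilde\theta|\le2\pi/3$, we have $|u-\tilde u|=|u\wedge\tilde u|/\cos\frac{\theta-\tilde\theta}2\le2|u\wedge\tilde u|$. This gives the first claim, and also $|u-\tilde u|^2\le4|u\wedge\tilde u|$. Any $m$ unit vectors satisfy
\begin{equation}\label{eq:identity}
\sum_{i<j}|u_i-u_j|^2=m^2-|u_1+\dots+u_m|^2 .
\end{equation}
For each of the two blocks the left-hand side lies in $[0,4s(q)]\subset[0,1)$. The blocks have the same sum, so the squares of their sizes differ by less than $1$.
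\end{proof}

We will cut intervals with the following observation.

\begin{lemma}\label{lem:cut}
Let $\mu$ be a finite measure on an open interval $T$, and let $\varepsilon>0$. One can remove at most $\mu(T)/\varepsilon$ points from $T$ so that each remaining open interval has measure at most $\varepsilon$.
\end{lemma}

\begin{proof}
Remove the points where $x\mapsto\mu(T\cap(-\infty,x])$ first reaches or exceeds $\varepsilon,2\varepsilon,\dots$.
\end{proof}

\section{Proof of the local version}

\subsection{Proof of Proposition \ref{prop:local} modulo lemmata \ref{lem:total} and \ref{lem:bundle}}

\begin{lemma}\label{lem:total}
On every vertical without vertices, $\sum_j\cos\theta_j\le n/2$. The strengths of the interior vertices of $X$ add up to at most $6n^2$.
\end{lemma}

\begin{definition}
Let $T\subset(0,a)$ be an open interval of length at most $1/20$ over which $X$ has no ends. A \emph{$k$-bundle} over $T$ is a union $Y$ of connected components of the part of $X$ over $T$, such that $|\theta|\le\pi/3$ on $Y$, each vertex of $Y$ has equally many incoming and outgoing edges, and $Y$ crosses each vertical without vertices over $T$ exactly $k$ times.
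\end{definition}

\begin{lemma}\label{lem:bundle}
For $k\ge1$, a $k$-bundle has fewer than $f(k)=(4k)^{3(k-1)}$ branch points.
\end{lemma}

Let $\nu$ be the projection to $(0,a)$ of the measure on $X$ that consists of $|d\theta|$ on the edges and an atom $s(q)$ at each interior vertex $q$. By Lemma~\ref{lem:total} its mass is at most $6n^2+n$. Cut $(0,a)$ by Lemma~\ref{lem:cut} with $\varepsilon=1/6$. Cut it also at the abscissae of the ends and at the multiples of $1/20$. The number of cuts is less than $36n^2+7n+140\le54n^2$.

Let $T$ be one of the resulting open intervals. Let $Y$ be the union of those components of the part of $X$ over $T$ that contain a shallow branch point. By Lemma~\ref{lem:vertex}(b), along a simple path in $Y$ the value of $|\theta|$ changes by at most $\frac\pi2\nu(T)\le\frac\pi{12}$. Hence $|\theta|\le\frac\pi4+\frac\pi{12}=\frac\pi3$ on $Y$. Every vertex of $Y$ has strength at most $1/6$, so Lemma~\ref{lem:vertex}(c) shows that $Y$, if nonempty, is a $k$-bundle for some $k$. Since $\cos\theta\ge1/2$ on $Y$, Lemma~\ref{lem:total} gives $k\le n$.

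Thus at most $f(n)-1$ shallow branch points lie over each interval, and at most one lies over each cut. Their total number is at most $54n^2f(n)\le\frac12(4n)^{3n}$. \qed

\subsection{Proof of Lemma \ref{lem:total}}
Consider a coordinate rectangle $R'\subset R$ whose \emph{new} sides, those not on $\partial R$, miss the vertices and are transversal to the edges. Let $n(R')$ be the part of the left-hand side of \eqref{eq:n} that comes from $R'$. Add up the balancing conditions at the interior vertices of $X$ in $R'$. Along each arc of an edge, $u$ changes by at most $\int|d\theta|$. We obtain:
\begin{quote}
$(*)$ The outward unit tangents of $X$ at its crossings with the new sides of $R'$ add up to a vector of norm at most $n(R')$.
\end{quote}

A vertical without vertices, or a generic horizontal, divides $R$ into two rectangles, one of which has $n(R')\le n/2$. Taking the component of the vector in $(*)$ normal to the dividing line, we get
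\begin{equation}\label{eq:flux}
\sum\cos\theta\le n/2\ \text{ on the vertical},\qquad \sum|\sin\theta|\le n/2\ \text{ on the horizontal}.
\end{equation}
This proves the first assertion.

Next we claim that every run of consecutive vectors in the list at $x$ satisfies
\begin{equation}\label{eq:run}
|u_i+u_{i+1}+\dots+u_j|\le3n .
\end{equation}
If a run takes only some copies of a multiple edge, its sum is a convex combination of sums of runs that do not split multiple edges. So we may assume that the run consists of all edges crossing a segment $\{x\}\times[h_1,h_2]$, with $h_1,h_2$ generic. By \eqref{eq:flux}, the horizontal component of the sum is at most $n/2$. By $(*)$ for $[0,x]\times[h_1,h_2]$ and by \eqref{eq:flux} on the two horizontal sides, the vertical component has absolute value at most $n+n/2+n/2$. This proves \eqref{eq:run}.

Now sweep $R$ from left to right, starting and finishing with the empty list, for which $Q=0$. The function $Q$ changes in three ways.
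\begin{itemize}
\item At an interior vertex $q$ it increases by $s(q)$.
\item At each end, one vector is inserted or deleted at the top or the bottom of the list. We treat the ends with a common abscissa one at a time, deletions before and insertions after a possible interior vertex. By \eqref{eq:run}, each end changes $Q$ by at most $3n$.
\item Elsewhere $Q'=\sum_j\theta_j'\,\big\langle u_j,\ \sum_{i<j}u_i-\sum_{i>j}u_i\big\rangle$, so $|Q'|\le6n\sum_j|\theta_j'|$ by \eqref{eq:run}.
\end{itemize}
The total change is zero. Therefore $\sum_qs(q)\le3n\cdot\#\{\text{ends}\}+6n\int_X|d\theta|\le6n^2$. \qed

\subsection{Proof of Lemma \ref{lem:bundle}}
We use induction on $k$. A $1$-bundle has no branch points, so let $Y$ be a $k$-bundle over $T$ with $k\ge2$. It is the union of the graphs of continuous functions $y_1\le\dots\le y_k$ on $T$, which we call \emph{strands}. Let $u_j$ be the tangent of the $j$th strand, and put $z_j=(y_j,u_j)\in\R^3$.

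Between vertices, \eqref{eq:geo} gives $z_j'=(J\tan\theta_j,\ J_yu_j^\perp)$, where $J$ and $J_y$ are evaluated at $(x,y_j)$ and $\perp$ is the rotation by $\pi/2$. On $Y$ we have $|\tan\theta_j|\le2$ and $|\tan\theta_i-\tan\theta_j|\le4|u_i\wedge u_j|\le4|u_i-u_j|$. So \eqref{eq:J} yields
\begin{equation}\label{eq:lip}
|z_i'-z_j'|\le6|y_i-y_j|+10|u_i-u_j|\le12|z_i-z_j| .
\end{equation}

\smallskip\noindent{\bf Step 1: the spread is almost constant.} By \eqref{eq:identity},
$$E(x):=\sum_{i<j}|z_i-z_j|^2=\sum_{i<j}(y_i-y_j)^2+k^2-|u_1+\dots+u_k|^2 .$$
The right-hand side does not jump at a balanced vertex. Between vertices $|E'|\le24E$ by \eqref{eq:lip}. Put $\sigma=\sup_T\sqrt E$. Since $T$ has length at most $1/20$ and $e^{24/20}<4$, we have
\begin{equation}\label{eq:spread}
\sigma/2\le\sqrt E\le\sigma\quad\text{on }T.
\end{equation}
If $\sigma=0$, all strands coincide and there are no branch points. Assume that $\sigma>0$.

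\smallskip\noindent{\bf Step 2: the total strength is at most $3k\sigma$.} Form $Q$ from the $k$ vectors of the bundle alone. By \eqref{eq:J}, \eqref{eq:geo} and the Cauchy--Schwarz inequality,
$$|Q|\le\sum_{i<j}|u_i-u_j|\le k\sigma,\qquad |Q'|\le\sum_{i<j}|\theta_i'-\theta_j'|\le2\sum_{i<j}|y_i-y_j|\le2k\sigma .$$
The jumps of $Q$ are the strengths, by Lemma~\ref{lem:vertex}(a). Hence $\sum_{q\in Y}s(q)\le2k\sigma+2k\sigma/20\le3k\sigma$.

\smallskip\noindent{\bf Step 3: splitting the bundle.} Let $x(q)$ be the abscissa of $q$. By Step 2, the measure
$$\mu=12\sigma\,dx+4\sum_{q\in Y}s(q)\,\delta_{x(q)}$$
on $T$ has mass at most $13k\sigma$. By Lemma~\ref{lem:cut}, at most $26k^3$ points cut $T$ into open intervals $T'$ with $\mu(T')\le\sigma/(2k^2)$. We claim that over each $T'$ some two neighbouring strands never meet.

Put $w_j=z_{j+1}-z_j$. Between vertices $|w_j'|\le12\sigma$ by \eqref{eq:lip}. At a vertex $q$ the jump of $w_j$ is at most $4s(q)$, by Lemma~\ref{lem:vertex}(c). Suppose that strands $j$ and $j+1$ meet over $T'$. If they meet inside an edge, then $w_j=0$ there. If they meet at a vertex $q$, then both one-sided limits of $|w_j|$ are at most $2s(q)$. Moving left or right from the meeting point, we find in both cases that $|w_j|\le\mu(T')$ throughout $T'$. If this held for every $j$, then on $T'$ we would have
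$$\sqrt E\le\sqrt{\tbinom k2}\,(k-1)\,\frac{\sigma}{2k^2}<\frac\sigma2 ,$$
contrary to \eqref{eq:spread}. The claim follows.

So over each $T'$, the bundle $Y$ is the disjoint union of a $j$-bundle and a $(k-j)$-bundle with $0<j<k$. By induction, each of them has at most $f(k-1)-1$ branch points. At most one further branch point lies over each cut. Hence $Y$ has fewer than
$$(26k^3+1)\cdot2f(k-1)\le(4k)^3f(k-1)\le f(k)$$
branch points. \qed

\section{Proof of Theorem \ref{thm:plane} and Corollary \ref{cor:plane}}

Every extreme point of the convex hull of a plane net is an unbalanced vertex. So a net with at most two unbalanced vertices lies in a segment and has no branch points. Assume that there are at least three.

Balance each unbalanced vertex by attaching rays to it, and let $n\ge3$ be the number of rays. In Theorem~\ref{thm:plane} one ray per vertex suffices, so $n=N$. A plane vector of norm $t$ is a sum of $\max\{2,\lceil t\rceil\}\le t+2$ unit vectors, so in Corollary~\ref{cor:plane} we can take $n\le I+2U$. Declare the new crossing points to be vertices, and add multiplicities where segments overlap. The extended net has finitely many vertices, all balanced, and each old branch point remains a branch point.

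Choose axes so that no edge or ray is parallel to an axis and no two vertices share a coordinate. After rescaling, all vertices lie in the interior of the unit square $R$. The part of the extended net in $R$ has $n$ ends, and $J=1$, $d\theta=0$. Each branch point is shallow either for these coordinates or after $x$ and $y$ are interchanged. Two applications of Proposition~\ref{prop:local} give at most $(4n)^{3n}$ branch points. \qed

\section{Geodesic nets on surfaces: proof of Theorem \ref{thm:surface}}

\subsection{Rescaling}
Let $\lambda$ be the length of a shortest periodic geodesic on $M$. We use three standard facts.
\begin{itemize}
\item Since $K\le1$, Klingenberg's lemma gives $\operatorname{inj}(M)\ge\min\{\pi,\lambda/2\}$ (see [CE, Ch.~5]).
\item Since $K\ge-1$, the Heintze--Karcher inequality [HK] gives $v\le2\lambda\sinh d\le\lambda e^d$.
\item Since $K\ge-1$, Bishop's inequality gives $v\le2\pi(\cosh d-1)\le\pi e^d$.
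\end{itemize}
By definition $\bar l\ge e^d>1$ and $\bar l\ge4e^d/v$. Hence $\lambda\ge4/\bar l$ and $\operatorname{inj}(M)\ge2/\bar l$. Multiply all distances by $\bar l$. From now on
$$|K|\le1,\qquad\operatorname{inj}(M)\ge2,\qquad\operatorname{Area}(M)\le\pi\bar l^{\,3},$$
and the net has length $L\le\bar l^{\,2}$. Put $n=\lceil14\bar l^{\,2}\rceil\le15\bar l^{\,2}$.

\subsection{Counting in an annulus}
Take polar coordinates about a point $o\in M$, with angle $x$ and radius $y\le5/4$. The metric is $dy^2+J^2dx^2$, where $J_{yy}=-KJ$, and $J=0$, $J_y=1$ at $y=0$. By Sturm comparison $\sin y\le J\le\sinh y$. Therefore $|J_{yy}|\le\sinh y$ and $|J_y|\le\cosh y$. As $\cosh(5/4)<2$, condition \eqref{eq:J} holds for $1/2\le y\le5/4$.

Suppose that no edge runs along a radius of this disc and that no radius contains two vertices. This holds for almost every $o$. Indeed, it suffices that $o$ avoid the prolongations of the edges and of the shortest geodesics between vertices at distance less than $2$.

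By the coarea inequality, there are $r_1\in(1/2,3/4)$ and $r_2\in(1,5/4)$ such that each of the circles $y=r_1$ and $y=r_2$ misses the vertices and crosses the net transversally at most $4L$ times. On the part of the net between these circles,
$$\int|dx|\le\frac{L}{\sin(1/2)}\le2.1L,\qquad\text{and so}\qquad\int|d\theta|\le2\int|dx|\le5L .$$
By the first inequality, some radial segment across the annulus misses the vertices and crosses the net at most $L/2$ times. Cut the annulus along this segment. We obtain a net in general position in $R=[0,2\pi]\times[r_1,r_2]$, with at most $4L+4L+L$ ends. Thus \eqref{eq:n} holds, and by Proposition~\ref{prop:local} this net has at most $\frac12(4n)^{3n}$ shallow branch points.

\subsection{Averaging over the centre}
At each branch point $q$ choose one edge. Let $W_q$ be the set of points $\exp_q(\rho\xi)$, where $3/4<\rho<1$ and the unit vector $\xi$ makes an angle between $\pi/4$ and $3\pi/4$ with the chosen edge. These $\xi$ fill half of the unit circle, so
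$$\operatorname{Area}(W_q)\ge\pi\int_{3/4}^1\sin\rho\,d\rho>\frac12 .$$
If $o=\exp_q(\rho\xi)\in W_q$, then $q$ lies in the annulus about $o$, and the vertical direction at $q$ is $-\xi$. Hence $q$ is shallow for that annulus. It follows that almost every $o\in M$ belongs to at most $\frac12(4n)^{3n}$ of the sets $W_q$. Integrating over $o$, we see that the number of branch points is at most
$$\operatorname{Area}(M)\,(4n)^{3n}\le\pi\bar l^{\,3}\,(60\bar l^{\,2})^{45\bar l^{\,2}}\le(8\bar l)^{93\bar l^{\,2}}\le(8\bar l)^{(10\bar l)^2}.$$
This proves Theorem~\ref{thm:surface}. \qed

\end{document}
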